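\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\Un}{\mathbb{U}_n}
\newcommand{\HH}{\mathbb{H}}

\title{A Short Proof of the Null Limit of the Omnibus Test\\ for Unknown Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luedtke, Carone and van der Laan introduced a $U$-statistic test of whether two unknown functions of an observation have the same distribution. They derived its null limit through a second-order calculus of functionals. We give a short proof that needs only a first-order expansion. The kernel of their statistic is an inner product of bias-corrected complex exponentials. The inequality $|e^{iu}-1-iu|\le u^2/2$ therefore yields both second-order pathwise differentiability and the remainder bound, and the multivariate central limit theorem yields the limit law. The argument also strengthens the result. One of the three conditions of the original theorem follows from the other two, and the null remainder is of fourth rather than third order.
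\end{abstract}
{\small\textbf{Keywords:} characteristic function, degenerate $U$-statistic, maximum mean discrepancy, one-step estimation, pathwise differentiability.}

\section{Introduction}

Questions about treatment effects and regression relationships often concern functions that must themselves be learned from the data. Flexible estimators of these functions converge slowly, and a test that ignores their bias need not have the intended level. It is thus useful to know which test statistics are insensitive to this bias, and why.

Let $O_1,\ldots,O_n$ be independent copies of $O\sim P_0$, where $P_0$ belongs to a nonparametric model $\mathscr M$. Each $P\in\mathscr M$ determines two real functions $R_P$ and $S_P$ of an observation. With a subscript $0$ standing for $P_0$, the hypothesis of interest is
\[
\mathscr H_0:\ R_0(O)\stackrel{d}{=}S_0(O).
\]
Luedtke, Carone and van der Laan (2019), henceforth LCV, proposed a test of $\mathscr H_0$ based on the maximum mean discrepancy (MMD; Gretton et al., 2012). We cite the arXiv version of their paper throughout. Three of their examples are as follows. In each, $W$ is a covariate and $Y$ is a bounded outcome. In the first two there is also a binary variable $A$, and $m_P(a,w)\triangleq E_P[Y\mid A=a,W=w]$.

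\begin{description}
\item[Example 1:] No conditional treatment effect. Here $R_P=m_P(1,\cdot)-m_P(0,\cdot)$ and $S_P\equiv0$.
\item[Example 2:] Equidistributed regression functions. Here $R_P=m_P(1,\cdot)$ and $S_P=m_P(0,\cdot)$.
\item[Example 3:] A vanishing conditional mean. Here $R_P=E_P[Y\mid W=\cdot\,]$ and $S_P\equiv0$.
\end{description}

The main result of LCV, their Theorem 4, says that under $\mathscr H_0$ their statistic has the weighted chi-square limit it would have if its kernel were known. It rests on their Theorems 1--3, which establish first- and second-order pathwise differentiability of the squared MMD and bound the remainder of the resulting expansion. They prove these by expanding the four double integrals in the squared MMD separately, up to third order, and identifying terms that cancel under $\mathscr H_0$. This takes five auxiliary lemmas. The limit law is then obtained from the general theory of degenerate $U$-statistics.

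Later work on other parameters corrects the bias of a Hilbert-valued estimator first and takes its squared norm afterwards. This idea is central to our proof, and it is not ours. The general theory is due to Luedtke and Chung (2024), and recent tests of this kind include those of Jain and Luedtke (2026) and Sun and Dubey (2026). Closest in technique is the work of Wornbard et al.\ (2026) on independence of regression residuals, where the correction involves the derivative of a feature map. Agarwal and Luedtke (2026) derive a second-order gradient for the MMD between counterfactual distributions from their mean embeddings; see Chen and Fang (2019) on first-order degeneracy in general. Two older ideas also enter. The MMD is a weighted distance between characteristic functions (Sriperumbudur et al., 2010), and estimated kernels are easier to handle when they are integrals of products (de Wet and Randles, 1987).

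The test of LCV is still described as requiring a second-order analysis (Zenati and Gretton, 2026, Appendix B.5). We observe that their statistic, without modification, is the squared norm of a first-order one-step estimator with the diagonal terms removed. We have not seen this identification made before. It reduces their Theorems 1--4 to one algebraic identity and one inequality, with no cancellations to track. We use no result of LCV, no reproducing kernel theory, and no limit theorem for $U$-statistics or empirical processes.

Section 2 presents the identity and the inequality, and deduces differentiability and the remainder bounds. Section 3 gives the null limit. Section 4 returns to the examples, and Section 5 concludes. Appendix A fixes the definitions of differentiability, and Appendix B contains the proofs.

\section{Properties of the discrepancy}

\subsection{Definition and regularity conditions}

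We write $Pf$ for $\int f\,dP$ and $P^2$ for the product measure. The squared MMD is $\Psi\triangleq\Phi^{RR}-2\Phi^{RS}+\Phi^{SS}$, where
\[
\Phi^{TU}(P)\triangleq\iint e^{-[T_P(o_1)-U_P(o_2)]^2}\,dP(o_1)\,dP(o_2),
\]
and we set $\psi_0\triangleq\Psi(P_0)$. A \emph{linear path} through $P$ is a submodel $dQ_t=(1+th)\,dP$ with $h$ bounded and $Ph=0$. We assume throughout that, for each $T\in\{R,S\}$, there is a measurable summary $X^T$ of $O$ such that the following hold for every $P\in\mathscr M$.
\begin{enumerate}[label=(S\arabic*)]
\item $T_P$ is a measurable function of $X^T$.
\item Along each linear path through $P$, and for $o$ in a set of $P$-probability one, $t\mapsto T_{Q_t}(o)$ is differentiable on a common interval around zero, with derivative bounded uniformly in $(o,t)$.
\item There is a function $D_P^T$, bounded by a constant $B$ not depending on $P$, such that $E_P[D_P^T\mid X^T]=0$ and, along each linear path through $P$,
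\[
\frac{d}{dt}T_{Q_t}\Big|_{t=0}=E_P[D_P^Th\mid X^T]\qquad P\text{-almost surely}.
\]
\end{enumerate}
These are the conditions of LCV, except that they also require $T_P$ to be uniformly bounded and to have a bounded second derivative along paths. We need neither.

The kernel of LCV is $\Gamma_P\triangleq\Gamma_P^{RR}-\Gamma_P^{RS}-\Gamma_P^{SR}+\Gamma_P^{SS}$. With $u=T_P(o_1)-U_P(o_2)$, $d_1=D_P^T(o_1)$ and $d_2=D_P^U(o_2)$, its components are
\begin{equation}\label{eq:gamma}
\Gamma_P^{TU}(o_1,o_2)\triangleq\left[1+2u(d_2-d_1)-(4u^2-2)d_1d_2\right]e^{-u^2}.
\end{equation}

\subsection{Fourier representation and linearization}

Let $\nu$ be the $N(0,2)$ distribution. Let $\HH$ be the space of complex functions of $\omega\in\mathbb R$ that are square integrable under $\nu$, regarded as a real Hilbert space with $\langle f,g\rangle\triangleq\operatorname{Re}\int f\bar g\,d\nu$ and norm $\|\cdot\|$. Expectations of $\HH$-valued functions are taken pointwise in $\omega$. By Fubini's theorem, they commute with inner products. Define the following elements of $\HH$:
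\begin{align*}
\mu(P)&\triangleq P\left(e^{i\omega R_P}-e^{i\omega S_P}\right),\\
\xi_P(o)&\triangleq\left[1+i\omega D_P^R(o)\right]e^{i\omega R_P(o)}-\left[1+i\omega D_P^S(o)\right]e^{i\omega S_P(o)}.
\end{align*}
The function $\mu_0\triangleq\mu(P_0)$ is a difference of two characteristic functions, so $\mathscr H_0$ holds if and only if $\mu_0=0$. This is the only way in which $\mathscr H_0$ enters the proofs.

\begin{lemma}[Factorization]\label{lem:fact}
For every $P\in\mathscr M$,
\[
\Gamma_P(o_1,o_2)=\langle\xi_P(o_1),\xi_P(o_2)\rangle,\qquad P\xi_P=\mu(P),\qquad\Psi(P)=\|\mu(P)\|^2,
\]
and $\|\xi_P(o)\|\le c\triangleq2(1+2B^2)^{1/2}$ for all $o$.
\end{lemma}

The next lemma shows that the mean of $\xi_P$ under another distribution $Q$ is close to $\mu(Q)$.

\begin{lemma}[Linearization]\label{lem:lin}
For $P,Q\in\mathscr M$, let $\Delta^T\triangleq T_P-T_Q$ and $r^T\triangleq\Delta^T+E_Q[D_P^T\mid X^T]$. Then
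\[
\|Q\xi_P-\mu(Q)\|\le\sum_{T\in\{R,S\}}\left\{\sqrt2\,Q|r^T|+\sqrt3\,Q\left[(\Delta^T)^2\right]\right\}.
\]
\end{lemma}

We apply this inequality twice. Letting $Q$ move along a path through $P$ gives differentiability, and taking $Q=P_0$ gives the remainder bounds.

\subsection{Differentiability and the remainder}

\begin{theorem}[Pathwise differentiability; Theorems 1 and 2 of LCV]\label{thm:pd}
At each $P\in\mathscr M$, the parameter $\Psi$ is pathwise differentiable with canonical gradient $o\mapsto2[P\Gamma_P(o,\cdot)-\Psi(P)]$. Under $\mathscr H_0$, this gradient vanishes at $P_0$, and $\Psi$ is second-order pathwise differentiable there with second-order canonical gradient $2\Gamma_0$.
\end{theorem}

The remainder studied by LCV is $\Rem_P^\Psi\triangleq P_0^2\Gamma_P-\psi_0$. To bound it, let
\begin{equation}\label{eq:remT}
\Rem_P^T\triangleq T_P-T_0+E_{P_0}[D_P^T\mid X^T],
\end{equation}
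and let $L_P\triangleq\max_T|\Rem_P^T|$ and $M_P\triangleq\max_T|T_P-T_0|$, with maxima over $T\in\{R,S\}$. Writing $\|\cdot\|_p$ for the $L^p(P_0)$ norm, set
\[
K_{0P}\triangleq\|L_P\|_2\|M_P\|_2+\|L_P\|_1^2+\|M_P\|_4^4,\qquad K_{1P}\triangleq\|L_P\|_1+\|M_P\|_2^2.
\]

\begin{remark}
The display defining $\Rem_P^T$ in LCV has the opposite sign on the conditional expectation. This is a misprint. Their proofs use \eqref{eq:remT}, as does their statement that $\Rem_P^R\equiv0$ in Example 3.
\end{remark}

\begin{theorem}[Remainder bounds; sharpens Theorem 3 of LCV]\label{thm:rem}
For every $P\in\mathscr M$, we have $|\Rem_P^\Psi|\le4\sqrt3\,c\,K_{1P}$. Under $\mathscr H_0$,
\[
0\le\Rem_P^\Psi\le12K_{1P}^2\le24K_{0P}.
\]
\end{theorem}

LCV bound the null remainder by a multiple of $K_{0P}$. Typically $M_P$ is of first order in the estimation error and $L_P$ is of second order. In that case $K_{0P}$ is of third order, whereas $K_{1P}^2$ is of fourth order.

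\section{Inference under the null}

\subsection{The test statistic}

Let $\hat P_n\in\mathscr M$ be any estimator of $P_0$, and write $\Gamma_n$, $\xi_n$, $D_n^T$, $\Rem_n^\Psi$ and $K_{1n}$ for the corresponding objects at $P=\hat P_n$. Let $P_n$ be the empirical distribution, and let $\Un$ denote the average over pairs $(O_j,O_k)$ with $j\ne k$. The test of LCV rejects for large values of $\psi_n\triangleq\Un\Gamma_n$.

For any $\HH$-valued $f$, write $\langle f,f\rangle$ for the kernel $(o_1,o_2)\mapsto\langle f(o_1),f(o_2)\rangle$. Separating the diagonal terms in $\|\sum_jf(O_j)\|^2$ gives
\begin{equation}\label{eq:diag}
(n-1)\,\Un\langle f,f\rangle=n\|P_nf\|^2-P_n\|f\|^2.
\end{equation}
Taking $f=\xi_n$ shows that, apart from diagonal terms and a factor $n/(n-1)$, the statistic $\psi_n$ is the squared norm of $P_n\xi_n$. The latter is the one-step estimator of $\mu_0$.

\subsection{Asymptotic behavior}

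Let $P_0\Gamma_n$ denote the function $o\mapsto P_0\Gamma_n(o,\cdot)$, and define the centered kernel
\[
\tilde\Gamma_n(o_1,o_2)\triangleq\Gamma_n(o_1,o_2)-P_0\Gamma_n(o_1,\cdot)-P_0\Gamma_n(\cdot,o_2)+P_0^2\Gamma_n.
\]
Theorem 4 of LCV assumes all three of the following conditions:
\begin{enumerate}[label=(C\arabic*)]
\item $n(P_n-P_0)P_0\Gamma_n=o_{P_0}(1)$;
\item $n\Un(\tilde\Gamma_n-\Gamma_0)=o_{P_0}(1)$;
\item $n\Rem_n^\Psi=o_{P_0}(1)$.
\end{enumerate}

\begin{theorem}[Null distribution; strengthens Theorem 4 of LCV]\label{thm:main}
Suppose that $\mathscr H_0$, (C2) and (C3) hold. Then (C1) holds, and
\[
n\psi_n=n\Un\Gamma_0+o_{P_0}(1)\rightsquigarrow\sum_{k=1}^\infty\lambda_k(Z_k^2-1).
\]
Here the $Z_k$ are independent standard normal variables, and the $\lambda_k$ are the eigenvalues, with multiplicity, of the integral operator on $L^2(P_0)$ with kernel $\Gamma_0$. These eigenvalues are nonnegative and summable.
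\end{theorem}

LCV verify (C1) through a Donsker condition in their Lemma 1. Theorem \ref{thm:main} makes that step unnecessary, even when $\hat P_n$ is fitted on the test sample. By Theorem \ref{thm:rem}, (C3) holds whenever $K_{1n}=o_{P_0}(n^{-1/2})$. LCV also note that sample splitting reduces (C2) to a consistency requirement. Combining these facts gives a statement that involves only estimation errors.

\begin{corollary}[Sample splitting]\label{cor:split}
Suppose that $\mathscr H_0$ holds and that $\hat P_n$ is independent of $O_1,\ldots,O_n$. If $K_{1n}=o_{P_0}(n^{-1/2})$ and $\|D_n^T-D_0^T\|_2=o_{P_0}(1)$ for $T\in\{R,S\}$, then the conclusions of Theorem \ref{thm:main} hold.
\end{corollary}

\section{Illustrations}

\noindent\textbf{Examples 1 and 2} (continued). Let $\pi_P(a\mid w)\triangleq P(A=a\mid W=w)$, and suppose that its infimum exceeds a fixed positive constant for all $P$. Along a linear path,
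\[
m_{Q_t}=\frac{E_P[Y(1+th)\mid A,W]}{E_P[1+th\mid A,W]}.
\]
It follows that $T_P=m_P(a,\cdot)$ satisfies (S1)--(S3) with $X^T=W$ and
\[
D_P^T=\frac{1\{A=a\}}{\pi_P(a\mid W)}\left[Y-m_P(a,W)\right],\qquad
\Rem_P^T=\left[1-\frac{\pi_0(a\mid W)}{\pi_P(a\mid W)}\right](m_P-m_0)(a,W).
\]
For Example 1, take the difference between $a=1$ and $a=0$. In both examples, the Cauchy--Schwarz inequality bounds $K_{1P}$ by a constant multiple of
\[
\|m_P-m_0\|_2\left(\|\pi_P-\pi_0\|_2+\|m_P-m_0\|_2\right).
\]
Hence $L^2$ errors of order $o_{P_0}(n^{-1/4})$ suffice for (C3), and with sample splitting they suffice for the whole of Theorem \ref{thm:main}. By comparison, the term $\|L_P\|_2\|M_P\|_2$ in $K_{0P}$ is a product of three errors. When these share a common rate, that bound calls for $o_{P_0}(n^{-1/3})$.

\medskip
\noindent\textbf{Example 3} (continued). Here $D_P^R=Y-R_P(W)$ and $L_P\equiv0$. If $R_0\equiv0$ and $R_P\equiv\epsilon$, then $P_0\xi_P=(1-i\omega\epsilon)e^{i\omega\epsilon}-1$, and so
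\[
\Rem_P^\Psi=2+2\epsilon^2-2(1+2\epsilon^2)e^{-\epsilon^2}=3\epsilon^4+O(\epsilon^6).
\]
Since $K_{1P}=\epsilon^2$, the power of $K_{1P}$ in the null bound of Theorem \ref{thm:rem} cannot be improved.

\section{Concluding remarks}

The second-order behavior of $\Psi$ under $\mathscr H_0$ is that of a squared norm near the origin. The first derivative of $\mu$ supplies the second derivative of $\Psi$, and the bias of the test statistic is the square of an ordinary first-order remainder.

We have reproved Theorems 1--4 of LCV. Their results on estimating the cutoff and on power are separate, and we have not revisited them. Without sample splitting, (C2) remains a hypothesis, as it is in their theorem.

\section*{Appendix A: Pathwise differentiability}

That $\mathscr M$ is nonparametric means here that, for each $P\in\mathscr M$, it contains the distribution $(1+g)\,dP$ whenever $Pg=0$ and $\sup|g|$ is small enough. As in LCV, differentiability is defined along the paths
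\begin{equation}\label{eq:path}
dQ_t=(1+th_1+t^2h_2)\,dP,\qquad h_1,h_2\text{ bounded},\quad Ph_1=Ph_2=0.
\end{equation}
A mean-zero $D_1\in L^2(P)$ is the canonical gradient of $\Psi$ at $P$ if $\Psi(Q_t)-\Psi(P)=tP(D_1h_1)+o(t)$ along all such paths.

We need the second-order notion only when $D_1=0$. In that case, a symmetric $D_2\in L^2(P^2)$ with $PD_2(o,\cdot)=0$ for all $o$ is the second-order canonical gradient if, along all such paths,
\[
\Psi(Q_t)-\Psi(P)=\frac{t^2}{2}\iint D_2(o_1,o_2)h_1(o_1)h_1(o_2)\,dP(o_1)\,dP(o_2)+o(t^2).
\]

\section*{Appendix B: Proofs}

\subsection*{Proofs for Section 2}

\begin{proof}[Proof of Lemma \ref{lem:fact}]
The identity $\int e^{i\omega u}d\nu=e^{-u^2}$ gives $\Psi(P)=\|\mu(P)\|^2$. Differentiating it in $u$ gives $\int i\omega e^{i\omega u}d\nu=-2ue^{-u^2}$ and $\int\omega^2e^{i\omega u}d\nu=(2-4u^2)e^{-u^2}$. Therefore
\[
\int(1+i\omega d_1)(1-i\omega d_2)e^{i\omega u}\,d\nu=\left[1+2u(d_2-d_1)-(4u^2-2)d_1d_2\right]e^{-u^2}.
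\]
This is \eqref{eq:gamma}, and the factorization follows by bilinearity. Each of the two terms of $\xi_P(o)$ has squared norm $1+2D_P^T(o)^2\le1+2B^2$. Finally, $P(D_P^Te^{i\omega T_P})=0$ by conditioning on $X^T$, so $P\xi_P=\mu(P)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Conditioning on $X^T$ replaces $D_P^T$ by $r^T-\Delta^T$, so
\[
Q\left[(1+i\omega D_P^T)e^{i\omega T_P}-e^{i\omega T_Q}\right]
=Q\left[e^{i\omega T_P}\left\{i\omega r^T+\left(1-i\omega\Delta^T-e^{-i\omega\Delta^T}\right)\right\}\right].
\]
Since $|e^{-iu}-1+iu|\le u^2/2$, the modulus is at most $|\omega|\,Q|r^T|+\frac12\omega^2Q[(\Delta^T)^2]$. Take norms in $\HH$, using $\int\omega^2d\nu=2$ and $\int\omega^4d\nu=12$, and add the bounds for $R$ and $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pd}]
Apply Lemma \ref{lem:lin} with $Q=Q_t$ on a linear path through $P$. By (S2), $\Delta^T=O(t)$ uniformly off a null set. By Bayes' rule, (S2) and (S3),
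\[
\frac{r^T}{t}=-\frac{T_{Q_t}-T_P}{t}+\frac{E_P[D_P^Th\mid X^T]}{1+tE_P[h\mid X^T]}\longrightarrow0
\]
almost surely and boundedly. As $dQ_t/dP\le2$ for small $t$, the bound in the lemma is $o(t)$. Since $Q_t\xi_P=\mu(P)+tP(h\xi_P)$, we obtain
\begin{equation}\label{eq:dmu}
\mu(Q_t)=\mu(P)+tP(h\xi_P)+o(t)\qquad\text{in }\HH.
\end{equation}

This expansion also holds along \eqref{eq:path}, with $h=h_1$. To see this, fix a small $t$ and let $dQ_{t,s}\triangleq(1+th_1+st^2h_2)\,dP$ for $s\in[0,1]$. As $s$ varies, this is a linear path through each of its points. By \eqref{eq:dmu}, $s\mapsto\mu(Q_{t,s})$ has derivative $t^2P(h_2\xi_{Q_{t,s}})$, whose norm is at most $ct^2\sup|h_2|$. The mean value inequality then shows that the term $t^2h_2$ changes $\mu$ by $O(t^2)$.

Now take squared norms in \eqref{eq:dmu}. The coefficient of $t$ is $P(D_1h_1)$, where
\[
D_1(o)\triangleq2\langle\xi_P(o)-\mu(P),\mu(P)\rangle=2[P\Gamma_P(o,\cdot)-\Psi(P)]
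\]
is bounded and has mean zero. If $P=P_0$ and $\mu_0=0$, then $D_1=0$ and
\[
\Psi(Q_t)=t^2\|P_0(h_1\xi_0)\|^2+o(t^2)=t^2\iint\Gamma_0(o_1,o_2)h_1(o_1)h_1(o_2)\,dP_0(o_1)\,dP_0(o_2)+o(t^2).
\]
The kernel $\Gamma_0$ is symmetric and bounded, and $P_0\Gamma_0(o,\cdot)=\langle\xi_0(o),\mu_0\rangle=0$ for all $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rem}]
Lemma \ref{lem:fact}, and Lemma \ref{lem:lin} with $Q=P_0$, give
\[
\Rem_P^\Psi=\|P_0\xi_P\|^2-\|\mu_0\|^2,\qquad\|P_0\xi_P-\mu_0\|\le2\sqrt3\,K_{1P}.
\]
The first bound follows because $\|P_0\xi_P\|+\|\mu_0\|\le2c$. Under $\mathscr H_0$ we have $\mu_0=0$, so $0\le\Rem_P^\Psi\le12K_{1P}^2$. Lastly, $K_{1P}^2\le2\|L_P\|_1^2+2\|M_P\|_2^4\le2K_{0P}$.
\end{proof}

\subsection*{Proofs for Section 3}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The known kernel.} This step is the classical truncation argument (compare Serfling, 1980, Section 5.5.2), which \eqref{eq:diag} makes brief. Define $J:\HH\to L^2(P_0)$ by $(Jv)(o)\triangleq\langle v,\xi_0(o)\rangle$. This operator is Hilbert--Schmidt, with squared norm $P_0\|\xi_0\|^2\le c^2$, and $J^*h=P_0(h\xi_0)$. By Lemma \ref{lem:fact}, the integral operator with kernel $\Gamma_0$ is $JJ^*$. It is therefore nonnegative, and its nonzero eigenvalues agree, with multiplicity, with those of $J^*J$.

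Choose an orthonormal basis $(e_k)$ of $\HH$ with $J^*Je_k=\lambda_ke_k$; zero eigenvalues do not affect the claimed limit. The coordinates $a_k\triangleq Je_k$ have mean zero because $P_0\xi_0=\mu_0=0$. They are uncorrelated with variances $\lambda_k$, and $\sum_k\lambda_k=P_0\|\xi_0\|^2$. We claim that
\[
n\|P_n\xi_0\|^2=\sum_k(\sqrt n\,P_na_k)^2\rightsquigarrow\sum_k\lambda_kZ_k^2.
\]
For the sums over $k\le m$, this follows from the multivariate central limit theorem. On either side, and for every $n$, the omitted terms are nonnegative with total expectation $\sum_{k>m}\lambda_k$. They thus change the expectation of a bounded $1$-Lipschitz function by at most this amount. Letting $n\to\infty$ and then $m\to\infty$ proves the claim. Since $P_n\|\xi_0\|^2\to\sum_k\lambda_k$ by the law of large numbers, \eqref{eq:diag} and Slutsky's lemma give $n\Un\Gamma_0\rightsquigarrow\sum_k\lambda_k(Z_k^2-1)$.

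\emph{The estimated kernel.} Let $b_n\triangleq P_0\xi_n$ and $\tilde\xi_n\triangleq\xi_n-b_n$. By Lemma \ref{lem:fact}, $\tilde\Gamma_n=\langle\tilde\xi_n,\tilde\xi_n\rangle$ and
\begin{equation}\label{eq:dec}
\psi_n=\Un\tilde\Gamma_n+2\langle P_n\tilde\xi_n,b_n\rangle+\|b_n\|^2.
\end{equation}
The last term is $\Rem_n^\Psi$, so (C3) says that $\sqrt n\|b_n\|=o_{P_0}(1)$. By (C2) and the first step, $n\Un\tilde\Gamma_n=n\Un\Gamma_0+o_{P_0}(1)=O_{P_0}(1)$. Reading \eqref{eq:diag} in the other direction, with $\|\tilde\xi_n\|\le2c$, we find
\[
n\|P_n\tilde\xi_n\|^2\le(n-1)\Un\tilde\Gamma_n+4c^2=O_{P_0}(1).
\]
The Cauchy--Schwarz inequality now gives $n\langle P_n\tilde\xi_n,b_n\rangle=o_{P_0}(1)$. This is (C1), because $\langle P_n\tilde\xi_n,b_n\rangle=(P_n-P_0)P_0\Gamma_n$. Hence \eqref{eq:dec} yields $n\psi_n=n\Un\Gamma_0+o_{P_0}(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
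Theorem \ref{thm:rem} gives (C3), so it remains to check (C2). Pointwise in $o$ and $\omega$,
\[
|\xi_n-\xi_0|\le\sum_{T\in\{R,S\}}\left\{|\omega|\,|D_n^T-D_0^T|+|\omega|(1+B|\omega|)\,|T_{\hat P_n}-T_0|\right\}.
\]
Centering cannot increase a second moment, and $P_0\xi_0=0$. Therefore
\[
\epsilon_n^2\triangleq P_0\|\tilde\xi_n-\xi_0\|^2\le P_0\|\xi_n-\xi_0\|^2=o_{P_0}(1).
\]
The kernel $g_n\triangleq\tilde\Gamma_n-\Gamma_0=\langle\tilde\xi_n-\xi_0,\tilde\xi_n\rangle+\langle\xi_0,\tilde\xi_n-\xi_0\rangle$ is symmetric, has mean zero in each argument, and satisfies $P_0^2g_n^2\le9c^2\epsilon_n^2$. Given $\hat P_n$, its values at distinct unordered pairs of observations are thus uncorrelated, and
\[
E\left[(n\Un g_n)^2\mid\hat P_n\right]=\frac{2n}{n-1}P_0^2g_n^2=o_{P_0}(1).
\]
The conditional Chebyshev inequality gives (C2).
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
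\item Agarwal, M. and Luedtke, A. (2026). Sinkhorn treatment effects: a causal optimal transport measure. arXiv:2605.08485.
\item Chen, Q. and Fang, Z. (2019). Inference on functionals under first order degeneracy. \emph{Journal of Econometrics} 210, 459--481.
\item de Wet, T. and Randles, R. H. (1987). On the effect of substituting parameter estimators in limiting $\chi^2$ $U$ and $V$ statistics. \emph{Annals of Statistics} 15, 398--412.
\item Gretton, A., Borgwardt, K. M., Rasch, M. J., Sch\"olkopf, B. and Smola, A. (2012). A kernel two-sample test. \emph{Journal of Machine Learning Research} 13, 723--773.
\item Jain, S. and Luedtke, A. (2026). Conditional distributional treatment effects: doubly robust estimation and testing. arXiv:2603.16829.
\item Luedtke, A., Carone, M. and van der Laan, M. J. (2019). An omnibus non-parametric test of equality in distribution for unknown functions. \emph{Journal of the Royal Statistical Society, Series B} 81, 75--99. arXiv:1510.04195.
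\item Luedtke, A. and Chung, I. (2024). One-step estimation of differentiable Hilbert-valued parameters. \emph{Annals of Statistics} 52. arXiv:2303.16711.
\item Serfling, R. J. (1980). \emph{Approximation Theorems of Mathematical Statistics}. Wiley.
\item Sriperumbudur, B. K., Gretton, A., Fukumizu, K., Sch\"olkopf, B. and Lanckriet, G. R. G. (2010). Hilbert space embeddings and metrics on probability measures. \emph{Journal of Machine Learning Research} 11, 1517--1561.
\item Sun, A. and Dubey, P. (2026). Neyman-orthogonal kernel tests for equality of regression functions with implications for causal inference. arXiv:2612.25940.
\item Wornbard, J., Shen, Z., Meunier, D. and Gretton, A. (2026). Semiparametrically efficient inference for kernel measures of noise heterogeneity. arXiv:2605.27526.
\item Zenati, H. and Gretton, A. (2026). Semiparametric efficient test for interpretable distributional treatment effects. arXiv:2605.08034.
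\end{list}

\end{document}
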